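\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\boxCPack}{\mathtt{boxCPack}}

\title{Approximation Schemes for Packing Boxes\\in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the \emph{Minimum-Volume Bounding Box (MVBB)} problem, a set of $d$-dimensional axis-parallel boxes must be packed into a single box of the least possible volume. Bansal, Correa, Kenyon, and Sviridenko [MOR'06] gave a PTAS for $d=2$. For $d=3$, the best known ratio is $3+\eps$, due to Kar, Khan, and Rau [ICALP'25], and no PTAS was known for any $d\ge3$. We show that MVBB has an efficient PTAS in every fixed dimension.

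The same structural theorem settles bin packing and knapsack under resource augmentation in every fixed dimension. If all sides of the bins may grow by a factor $1+\eps$, the optimal number of bins can be achieved. Knapsack has a PTAS if all sides but one may grow. Unless P\,=\,NP, it has none for $d\ge3$ if two sides must stay fixed. Finally, without augmentation, we obtain a $(3+\eps)$-approximation for three-dimensional knapsack. The previous best ratio was $139/29+\eps\approx4.794$.
\end{abstract}

\section{Introduction}

Packing boxes is a classical topic in combinatorial optimization, motivated by container loading, cutting, and 3D printing. Fix a dimension $d$. The input is a set $I$ of $n$ items, where item $i$ is a box with rational side lengths $s_1(i),\dots,s_d(i)$. A packing translates the items so that they do not overlap. We study three objectives.
\begin{itemize}[noitemsep]
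\item In \emph{Minimum-Volume Bounding Box (MVBB)}, we pack all items into one axis-parallel box of our choice and minimize its volume.
\item In \emph{bin packing ($d$BP)}, we pack all items into as few unit cubes as possible.
\item In \emph{knapsack ($d$KS)}, item $i$ has a profit $p(i)\ge0$, and we pack a most profitable subset into one unit cube.
\end{itemize}
In the variants \emph{with rotations}, the sides of each item may be permuted.

A polynomial-time approximation scheme (PTAS) achieves ratio $1+\eps$ for each fixed $\eps>0$. It is \emph{efficient} (an EPTAS) if the degree of its running time does not depend on $\eps$. An asymptotic scheme (APTAS) for bin packing may use a constant number of additional bins. An algorithm \emph{augments} a direction if it may lengthen the bin or knapsack in that direction by a factor $1+\eps$. It is still compared with the optimum for the original size.

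The planar case of these questions is well understood. Bansal, Correa, Kenyon, and Sviridenko~\cite{BCKS} proved that 2BP has no APTAS unless P\,=\,NP. They also showed how to achieve the optimal number of bins by augmenting both directions, and they gave a PTAS for planar MVBB. For 2KS, there is a PTAS if both directions are augmented~\cite{FGJS}, and even if only one is~\cite{JS}.

To our knowledge, none of these schemes had been extended to arbitrary boxes in any dimension $d\ge3$. For three-dimensional MVBB, Alt and Scharf~\cite{AS} obtained the ratio $7.25+\eps$. Kar, Khan, and Rau~\cite{KKR} reduced it to $3+\eps$ and also gave an asymptotic scheme, which has an additive error term.

The planar proofs rely on the fact that a wide item and a tall item cannot cross. This lets one cut a packing into a few regions, each with one kind of item. In three dimensions, rods of different directions can interlace at an arbitrarily fine scale, and no such cutting exists.

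\subsection{Related Works}

For 3KS, Diedrich et al.~\cite{DHJTT} gave a $(7+\eps)$-approximation. Jansen, Kar, Khan, Sreenivas, and Tutas~\cite{JKKST} improved this to $139/29+\eps$, and to $30/7+\eps$ with rotations. Their algorithms pack the items into a constant number of containers. For 2KS, G\'alvez et al.~\cite{GGHIKW} broke the barrier of 2, and Kar, Khan, and Wiese~\cite{KKW} recently obtained $13/7+\eps$. In higher dimensions, approximation schemes are known for hypercubes~\cite{BCKS,JKLS} and, with augmentation, for spheres and some other fat objects~\cite{MPSSW}. These results need all sides of an item to be comparable.

Khan and Sharma~\cite{KS} gave an APTAS for 2BP with skewed rectangles, that is, rectangles with a short side. They allow skewed items to be sliced and a small area of them to be discarded. Since a chain of wide items has bounded length, they can then move any packing into a constant number of \emph{compartments} with discretized coordinates. Their algorithm guesses the compartments, fills them by a linear program, and undoes the slicing greedily.

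\subsection{Our Contributions}

We construct fractional compartmental packings of arbitrary boxes in any fixed dimension. All our algorithms are deterministic.

\begin{theorem}\label{thm:mvbb}
For every fixed $d$, MVBB has an EPTAS. With rotations, it has a PTAS.
\end{theorem}

Theorem~\ref{thm:mvbb} rests on the next two results.

\begin{theorem}\label{thm:bp}
For all fixed $d$ and $\eps>0$, an instance $I$ of $d$BP can be packed into at most $\opt(I)$ cubes of side $1+\eps$ in polynomial time. The degree of the polynomial does not depend on $\eps$.
\end{theorem}

\begin{theorem}\label{thm:ks}
For all fixed $d\ge2$ and $\eps>0$, there is a polynomial-time algorithm for $d$KS, with or without rotations, that packs items of profit at least $(1-\eps)\opt(I)$ into $[0,1+\eps]^{d-1}\times[0,1]$.
\end{theorem}

The number of augmented directions in Theorem~\ref{thm:ks} cannot be reduced for $d\ge3$ unless P\,=\,NP (Section~\ref{sec:tight}). Our last result uses no augmentation.

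\begin{theorem}\label{thm:3ks}
For every fixed $\eps>0$, 3KS has a polynomial-time $(3+\eps)$-approximation algorithm, with or without rotations.
\end{theorem}

We do not know whether the ratio 3 is optimal. The constants in our running times are very large.

From~\cite{KS} we take the notion of a fractional compartmental packing. Our use of short chains to bound the number of coordinates and the steps of our algorithm resemble theirs. Their way of building compartments, by removing strips and compacting level by level, is planar. We replace it by \emph{sampling}. We cut the axes into tiny cells and let each cell copy the cross-section of the packing at one random point. Most thin items disappear. The few that are hit swell into compartments, and these are large enough to hold almost all the thin items of their type. This resembles drawing a finite graph from a graphon~\cite{LS}.

Our other tools are standard. They are the removal of medium items, linear grouping~\cite{FL}, sorting cross-sections by configuration~\cite{KR}, rounding a vertex of an assignment program~\cite{LST}, and deleting the items that meet a random strip~\cite{GGHIKW}.

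Section~\ref{sec:core} proves the structural theorem and describes the algorithm $\boxCPack$. Section~\ref{sec:aug} derives Theorems~\ref{thm:mvbb}--\ref{thm:ks}, and Section~\ref{sec:3ks} proves Theorem~\ref{thm:3ks}.

\section{Preliminaries}

Boxes are products of half-open intervals. Two boxes are disjoint iff their intervals are disjoint in some direction. We write $v(X)$ and $p(X)$ for the total volume and profit of a set $X$.

A knapsack instance comes with a partition of its items into \emph{groups}. A set is \emph{feasible} if it contains at most one item of each group. To model rotations, we put all orientations of an item that fit into the knapsack in one group. Without rotations, each group is a singleton.

\medskip\noindent\textbf{Packing in Layers:}
The next two lemmas are routine extensions of Next-Fit Decreasing Height~\cite{CGJT}. They are proved in Appendix~\ref{sec:layers}, and both packings can be found in polynomial time.

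\begin{lemma}\label{lem:fill}
Let $C$ be a $k$-dimensional box with sides at most 1, and let $X$ be a set of items with sides at most $\mu\le1$. We can pack into $C$ either all of $X$ or a subset of volume at least $v(C)-(2k+1)\mu$.
\end{lemma}

\begin{lemma}\label{lem:slab}
Let $X$ be a set of $k$-dimensional items with sides at most 1.
\begin{enumerate}[(a),noitemsep]
\item If $s_k(i)\le\theta\le1$ for all $i\in X$, we can pack $X$ into $[0,1)^{k-1}\times[0,7^k(v(X)+\theta))$.
\item We can pack $X$ into at most $2\cdot7^k(v(X)+1)+1$ unit cubes.
\end{enumerate}
\end{lemma}

\noindent\textbf{Margins:}
Suppose that a packing lies in $[0,\ell)^d$, where $\ell\ge1$. Its \emph{margin} of thickness $\nu$ in direction $j$ is the box with interval $[\ell,\ell+\nu)$ in direction $j$ and $[0,1)$ in all other directions. Margins in different directions are disjoint. Suppose that each item of a set $R$ has all sides at most 1 and some side at most $\theta$. By Lemma~\ref{lem:slab}(a), we can pack $R$ into margins of thickness $7^d(v(R)+\theta)$, sending each item to a direction in which its side is at most $\theta$.

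\medskip\noindent\textbf{Concentration:}
Let $Y$ be a function of $N$ independent random variables, and suppose that changing one variable changes $Y$ by at most $b$. McDiarmid's inequality~\cite{McD} states that $\Pr[Y<\mathbb{E}Y-\beta]\le\exp(-2\beta^2/(Nb^2))$.

\section{Compartmental Packing of Boxes}\label{sec:core}

Let $d\ge2$. We call directions $1,\dots,d-1$ \emph{soft} and direction $d$ \emph{hard}. The \emph{height} $h$ of a box is its hard side. Its \emph{footprint} is its projection onto the soft directions, and its \emph{area} $a$ is the $(d-1)$-dimensional volume of the footprint. All items in this section have sides at most 1.

\begin{definition}
A packing in the unit cube is \emph{$\sigma$-roomy} if, in each soft direction, every item either has side exactly 1 or lies within $[0,1-\sigma)$.
\end{definition}

\begin{theorem}\label{thm:core}
Fix $d\ge2$ and $\eps,\eta,\sigma\in(0,1/2]$, where $\sigma$ is a power of $1/2$. In polynomial time, $\boxCPack$ finds disjoint sets $Q$ and $R$ with $Q\cup R$ feasible, and a packing of $Q$ into the unit cube, such that
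\begin{enumerate}[(a),noitemsep]
\item $v(R)\le\eta$, and every item of $R$ has a soft side of length at most $\eta$;
\item $p(Q\cup R)\ge(1-\eps)\,p(J)$ for every feasible set $J$ that has a $\sigma$-roomy packing.
\end{enumerate}
\end{theorem}

We may assume that $\eta\le\eps$. The algorithm has three steps.
\begin{enumerate}[noitemsep]
\item Remove the medium items and round the remaining ones.
\item Guess a constant number of compartments and fill them fractionally by a linear program.
\item Convert the result into a packing of whole items, and put the leftover items in $R$.
\end{enumerate}

\subsection{Classifying and Rounding Items}\label{sec:round}

For each $\delta$ that is a power of $1/2$, Theorem~\ref{thm:struct} below supplies constants $w<\delta$ and $c$. They depend only on $d,\sigma,\eta$, and $\delta$. Let $f(\delta)$ be the largest power of $1/2$ with
\begin{equation}\label{eq:f}
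f(\delta)\le\min\left\{w,\ \frac{\eta}{(4d+4)(c+1)}\right\}.
\end{equation}
Let $\delta_0$ be the largest power of $1/2$ that is at most $\eta$, and let $\delta_{t+1}:=f(\delta_t)$. We will work with $\delta:=\delta_t$ and $\mu:=\delta_{t+1}$ for a suitable $t$.

A side is \emph{short} if it is at most $\mu$, and \emph{long} if it exceeds $\delta$. A set of items is \emph{$(\mu,\delta]$-free} if all their sides are short or long. We classify the items of such a set in two ways.
\begin{itemize}[noitemsep]
\item An item is \emph{slim} if it has a short soft side, and \emph{broad} otherwise.
\item An item is \emph{tall} if its height is long, and \emph{flat} otherwise.
\end{itemize}

Let $g:=\sigma\delta/2$. Round each long soft side up to a multiple of $g$. All sides remain at most 1. From now on, areas and volumes refer to the rounded items. The \emph{type} of an item is the vector $\tau$ with $\tau_j=*$ if soft side $j$ is short, and with $\tau_j$ equal to the rounded side otherwise. There are at most $K:=(1/g+1)^{d-1}$ types.

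\begin{lemma}\label{lem:align}
If a $(\mu,\delta]$-free set has a $\sigma$-roomy packing, then its rounded items can be packed into the unit cube so that the endpoints of every long soft side are multiples of $g$.
\end{lemma}
\begin{proof}
Treat each soft direction $j$ in turn. An item with $s_j=1$ is separated from every other item in some other direction, and we leave it in place. Multiply the intervals of the other items by $1+\sigma$. They stay inside $[0,1)$, and disjoint intervals stay disjoint. A long side $s$ now has an interval of length $(1+\sigma)s>s+2g$. This contains an interval of the rounded length whose endpoints are multiples of $g$. A short side can be placed anywhere in its interval.
\end{proof}

\subsection{Structural Theorem}

\begin{definition}[Layout]
A \emph{layout} consists of numbers $0=z_0\le\dots\le z_M=1$ and a set of \emph{compartments} $C=F\times[z_\ell,z_{\ell'})$ with $\ell<\ell'$. The footprint $F\subseteq[0,1)^{d-1}$ is a box whose coordinates are multiples of $w$. Compartments with intersecting footprints must have disjoint index ranges $[\ell,\ell')$.

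Each compartment has a type $\tau$, and its side in direction $j$ equals $\tau_j$ whenever $\tau_j\ne*$. There are three kinds of compartments.
\begin{itemize}[noitemsep]
\item A \emph{big} compartment holds one broad item of type $\tau$ and height at most $h(C)$.
\item A \emph{tall} compartment has a \emph{threshold} $\lambda\le h(C)$, which is the height of some item. It accepts tall slim items of type $\tau$ and height at most $\lambda$. Their sizes and its capacity are measured by area.
\item A \emph{flat} compartment accepts flat items of type $\tau$. Their sizes and its capacity are measured by volume.
\end{itemize}
\end{definition}

\begin{definition}[Fractional compartmental packing]
A \emph{fractional compartmental packing} of $J$ with big items $B\subseteq J$ is a layout whose big compartments hold $B$, together with a slicing of the other items. For $i\in J\setminus B$, a fraction $x_{iC}$ goes to each compartment $C$ that accepts $i$. The remaining fraction $x_{i0}$ is \emph{spare}. No capacity may be exceeded, only slim items may have $x_{i0}>0$, and $\sum_i v(i)x_{i0}\le\eta/2$.
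\end{definition}

\begin{theorem}\label{thm:struct}
There are computable constants $w<\delta$ and $c$, depending only on $d,\sigma,\eta$, and $\delta$, with the following property. Let $\mu\le w$, and let $J$ be a $(\mu,\delta]$-free set with a $\sigma$-roomy packing. Let $B$ be a set of at most $3\delta^{-d}$ broad items of $J$ that includes all tall broad items. Then $J$ has a fractional compartmental packing with big items $B$, at most $c$ compartments, and $M\le c$.
\end{theorem}
\begin{proof}
Define
\[
\gamma:=\frac{\eta}{8K},\qquad \Gamma:=2K+\frac1{\delta\gamma},\qquad \beta:=\frac{\eta}{8\Gamma}\le\gamma .
\]
Let $w\le\min\{g,\beta\}$ be the largest power of $1/2$ with $\Gamma\exp(-2\beta^2\delta^2/(dw))<1$. Start from the packing of Lemma~\ref{lem:align}. We will use the following \emph{chain bound}: in any packing in the unit cube, a line in the hard direction meets fewer than $1/\delta$ tall boxes. In particular, the tall boxes have total area at most $1/\delta$.

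\medskip\noindent\textbf{A. Forming Classes.}
For each type, sort the tall slim items by nonincreasing height. Cut this list into consecutive \emph{tall classes}, closing a class as soon as its area reaches $\gamma$. A slim item has area at most $\mu\le\beta$. Hence every tall class has area at most $\gamma+\beta$, and all but the last class of a type have area at least $\gamma$. For each type, the flat slim items form one \emph{flat class}.

By the chain bound, there are at most $\Gamma$ classes. The \emph{size} of a tall class is its area, and the size of a flat class is its volume.

\medskip\noindent\textbf{B. Sampling.}
In each soft direction, cut $[0,1)$ into \emph{cells} of length $w$. Choose a uniformly random point in each cell, all independently. For an interval $A$ in this direction, let $A'$ be the union of the cells whose point lies in $A$. Then $A'$ is an interval or is empty, and its expected length is the length of $A$.

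The \emph{image} of an item that occupies $A_1\times\dots\times A_d$ is
\[ A'_1\times\dots\times A'_{d-1}\times A_d. \]
Disjoint intervals of one direction have disjoint sets of cells, so the images are pairwise disjoint. A long soft side is a union of cells, so it does not change. In particular, a broad item is its own image. The directions are independent, so the expected area and volume of an image equal those of its item.

Let $Y$ be the total size of the images of one class. Moving the point of one cell changes the images only within the slab of thickness $w$ over that cell. Inside this slab, the images have volume at most $w$. By the chain bound, the tall images have area at most $w/\delta$ there. Thus $Y$ changes by at most $w/\delta$.

There are fewer than $d/w$ random points. By McDiarmid's inequality,
\[ \Pr[Y<\mathbb{E}Y-\beta]\le\exp(-2\beta^2\delta^2/(dw))<1/\Gamma. \]
We can therefore fix the points so that the images of every class have total size at least the size of the class minus $\beta$.

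\medskip\noindent\textbf{C. Creating Compartments.}
Each item of $B$ becomes a big compartment. Each nonempty image of a tall slim item becomes a tall compartment, with the type of that item and with its height as threshold. Such an image has area at least $w^{d-1}$. So we have created at most $N_1:=3\delta^{-d}+1/(\delta w^{d-1})$ compartments. Their top and bottom coordinates cut the hard direction into at most $2N_1+1$ \emph{bands}. Each of these compartments spans every band that it meets.

The remaining nonempty images come from flat items outside $B$. The \emph{pattern} of a height $z$ is the set of pairs (footprint, type) of those remaining images that are present at height $z$. There are at most $N_2:=Kw^{-2(d-1)}$ possible pairs, and hence at most $2^{N_2}$ patterns.

Replace each band by a stack of layers, one for each pattern that occurs in it. The thickness of a layer is the total length of the heights in the band that have its pattern. In the layer, create one flat compartment for each pair in the pattern.

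The footprints present in a layer, including those of big and tall compartments, are footprints of distinct images at a common height. They are therefore disjoint, and we have a layout. Both the number of layers and the number of compartments are at most $c:=(2N_1+1)2^{N_2}(N_2+1)$. For each type, the flat compartments have the same total volume as the images that they replace.

\medskip\noindent\textbf{D. Assigning Items.}
Suppose that items of total size $S$ are all accepted by some compartments of total capacity $S'$. Send to each of these compartments the fraction $\text{capacity}/\max\{S,S'\}$ of every item. This respects the capacities and leaves spare size $\max\{0,S-S'\}$. We apply this rule as follows.
\begin{itemize}
\item The broad flat items outside $B$ go to the flat compartments of their type. Here $S=S'$, so nothing is spare.
\item Each flat class goes to the flat compartments of its type. Its spare volume is at most $\beta$.
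\item The first tall class of each type is entirely spare. Its area is at most $2\gamma$.
\item Every other tall class goes to the images of the preceding class of its type. Their thresholds are large enough because of the sorting. Here $S\le\gamma+\beta$ and $S'\ge\gamma-\beta$, so the spare area is at most $2\beta$.
\end{itemize}
The volume of an item is at most its area. Hence the total spare volume is at most $2K\gamma+2\Gamma\beta=\eta/2$.
\end{proof}

\subsection{Packing Algorithm}

We now describe $\boxCPack$. It tries all of the following guesses and returns the best result.

First, it guesses an index $t<\lceil2(d+1)/\eps\rceil$ and a number $P=2^rp(i)$, where $i\in I$ and $0\le r\le\lceil\log_2n\rceil$. An item is \emph{medium} if it has a side in $(\mu,\delta]$ or its profit lies in $(\mu P,\delta P]$. The medium items are deleted, and the others are rounded.

Second, it guesses a layout with at most $c$ compartments and $M\le c$, except for the numbers $z_1,\dots,z_{M-1}$. This guess includes the thresholds and the feasible set $B$ held by the big compartments. There are $O(n^c)$ possibilities.

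An item is a \emph{candidate} if its group does not meet $B$ and it is either slim, or flat with profit at most $\mu P$. The algorithm solves a linear program. Its variables are $z_1,\dots,z_{M-1}$ and the nonnegative fractions $x_{iC}$ and $x_{i0}$ of the candidates. Here $x_{iC}$ exists only if $C$ accepts $i$, and $x_{i0}$ exists only if $i$ is slim. Write $x_i:=x_{i0}+\sum_Cx_{iC}$. The program maximizes $\sum_ip(i)x_i$ subject to $0=z_0\le\dots\le z_M=1$ and
\begin{align*}
\textstyle\sum_{i\in G}x_i&\le1&&\text{for each group }G,\\
h(C)&\ge\text{the height of its item, or its threshold}&&\text{for each big or tall }C,\\
\textstyle\sum_ia(i)x_{iC}&\le a(C)&&\text{for each tall }C,\\
\textstyle\sum_iv(i)x_{iC}&\le a(C)h(C)&&\text{for each flat }C,\\
\textstyle\sum_iv(i)x_{i0}&\le\eta/2 .
\end{align*}
These constraints are linear, since $a(C)$ is known and $h(C)=z_{\ell'}-z_\ell$. Guesses with an infeasible program are skipped.

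\begin{lemma}\label{lem:convert}
If the program has value $L$, we can find $Q$ and $R$ that satisfy Theorem~\ref{thm:core}(a) and have $p(Q\cup R)\ge p(B)+L-(c+1)\mu P$.
\end{lemma}
\begin{proof}
Fix $z$ at its optimal value and take an optimal vertex of the program in $x$. Call a group \emph{split} if one of its variables lies strictly between 0 and 1. A split group has at least two positive variables, or its constraint is not tight. At a vertex, the number of positive variables is at most the number of tight constraints, not counting nonnegativity. Apart from the group constraints, at most $c+1$ constraints involve $x$. So at most $c+1$ groups are split.

In each split group, take the most profitable item $i$ with $x_i>0$. Its profit is at least the contribution of the group to $L$. If $i$ is slim, put it in $R$. Otherwise drop it, which loses at most $\mu P$. Also put in $R$ all items with $x_{i0}=1$.

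Place $B$ in the big compartments. Then pack the items with $x_{iC}=1$ into $C$, as follows. If they are broad, they have the same footprint as $C$, and their heights sum to at most $h(C)$. We stack them.

Otherwise, project $C$ and these items onto the $k$ directions in which the items are short. In all other directions, each item fits into $C$. Divide the capacity constraint by the product of the long soft sides. This shows that the projected items have total volume at most that of the projected compartment. By Lemma~\ref{lem:fill}, we can pack all of them except for a set of projected volume at most $(2k+1)\mu$. This set has volume at most $(2d+1)\mu$, and we put it in $R$.

Every item of $R$ is slim, and $\mu\le\eta$. Each slim item has volume at most $\mu$, so by~\eqref{eq:f},
\[ v(R)\le\eta/2+(c+1)\mu+c(2d+1)\mu\le\eta.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
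Let $J^*$ be a feasible set with a $\sigma$-roomy packing and positive profit. Some guess satisfies $P\le p(J^*)<2P$. An item is medium for at most $d+1$ values of $t$. So for some $t$, the set $J$ of non-medium items of $J^*$ has profit at least $(1-\eps/2)p(J^*)$.

Let $B$ consist of the broad items of $J$ that are tall or have profit above $\delta P$. Then $|B|\le\delta^{-d}+2/\delta\le3\delta^{-d}$, and all items of $J\setminus B$ are candidates. By Theorem~\ref{thm:struct}, some guess has $p(B)+L\ge p(J)$. By~\eqref{eq:f}, the loss in Lemma~\ref{lem:convert} is at most $\eta P/2\le\eps\,p(J^*)/2$.
\end{proof}

\section{Packing With Resource Augmentation}\label{sec:aug}

In this section, $\eps\le1/2$, $\sigma$ is the largest power of $1/2$ that is at most $\eps/4$, and $\eta:=\sigma/(5\cdot7^d)$. Note that $(1+\sigma)/(1-\sigma)\le1+\eps$.

\subsection{Knapsack and Bin Packing}

\begin{proof}[Proof of Theorem~\ref{thm:ks}]
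Multiply all soft sides by $1-\sigma$. An optimal packing becomes $\sigma$-roomy. Run $\boxCPack$, and pack $R$ into margins of thickness $7^d\cdot2\eta\le\sigma$ in the soft directions. Then undo the scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
Multiply all sides by $1-\sigma$. Give each item an extra side of length 1, which we treat as the hard direction. We use the notions and constants of Section~\ref{sec:core} in dimension $d+1$. All items are tall, and footprints are now $d$-dimensional.

Each item has a side in $(\delta_{t+1},\delta_t]$ for at most $d$ values of $t$. Choose $t<\lceil d/\eta\rceil$ so that these \emph{medium} items have volume at most $\eta\,v(I)$. Round the other items, and let $I_\tau$ be the set of rounded items of type $\tau$.

A \emph{plan} is a set of at most $c$ disjoint footprints of compartments, each labeled with its type. The number of plans is a constant. For a plan $\pi$, let $n_\tau(\pi)$ and $v_\tau(\pi)$ be the number and the total volume of its footprints of type $\tau$. Given an integer $m\ge v(I)$, we look for integers $y_\pi\ge0$ and reals $u_\tau\ge0$ with $\sum_\pi y_\pi=m$, $\sum_\tau u_\tau\le\eta m$, and
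\[
\sum_\pi n_\tau(\pi)y_\pi\ge|I_\tau|\quad\text{for broad }\tau,\qquad
\sum_\pi v_\tau(\pi)y_\pi+u_\tau\ge v(I_\tau)\quad\text{for slim }\tau .
\]

This system is feasible for $m=\opt(I)$. Indeed, apply Theorem~\ref{thm:struct} to the non-medium items of each optimal bin, with its fewer than $\delta^{-d}$ broad items as $B$. Every compartment that receives an item has height 1. So the footprints of these compartments form a plan, and the spare volume is at most $\eta$ per bin.

The system has a constant number of variables. Lenstra's algorithm~\cite{Len} solves it in a time that is a constant times a polynomial whose degree does not depend on $\eps$. Take the least $m\ge v(I)$ for which it is feasible, and open $y_\pi$ bins with plan $\pi$.

Give each broad item its own footprint. For each slim type, fill its footprints one at a time by Lemma~\ref{lem:fill}, applied in the short directions. Until the items run out, each footprint wastes volume at most $(2d+1)\mu$. By~\eqref{eq:f}, the unpacked slim items have volume at most $\eta m+mc(2d+1)\mu\le2\eta m$.

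Together with the medium items, this leaves volume at most $3\eta m$. Each of these items has a side at most $\eta$, and hence volume at most $\eta$. Distribute them greedily among the $m$ bins, so that each bin gets volume at most $4\eta$. They fit into margins of thickness $7^d\cdot5\eta=\sigma$. Finally, undo the scaling.
\end{proof}

\subsection{Minimum-Volume Bounding Box}

\begin{proof}[Proof of Theorem~\ref{thm:mvbb}]
Let $L^*_1,\dots,L^*_d$ be the sides of an optimal container, and let $M_j:=\max_is_j(i)$. In an optimal packing, the projections of the items cover each side of the container. Hence $M_j\le L^*_j\le nM_j$.

Try all containers with sides $L_j=M_j(1+\eps)^{r_j}$, where $0\le r_j\le\lceil\log_{1+\eps}n\rceil$. Scale each to the unit cube and run the algorithm of Theorem~\ref{thm:bp}. Among the runs that use a single bin, keep the one of least volume. Some guess satisfies $L^*_j\le L_j\le(1+\eps)L_j^*$ for all $j$, and this guess needs only one bin. So the volume is at most $(1+\eps)^{2d}$ times the optimum. There are $O((\log n/\eps)^d)$ guesses, so rescaling $\eps$ gives an EPTAS.

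With rotations, we may assume $d\ge2$, and we also guess each $M_j$ among the $dn$ side lengths of the input. After scaling the container to the unit cube, discard the orientations that do not fit. Use volumes as profits, and apply Theorem~\ref{thm:ks} with accuracy $\eta^d$.

For the right guess, all items fit, so the unpacked items have total volume at most $\eta^d$. Put each of them in any orientation that fits. It then has a side at most $\eta$. These items fit into margins of thickness $2\cdot7^d\eta\le\sigma$. Guesses for which this step fails are discarded. Again the ratio is at most $(1+\eps)^{2d}$.
\end{proof}

\subsection{Two Fixed Sides Are Too Many}\label{sec:tight}

\begin{theorem}
Let $d\ge3$. Unless P\,=\,NP, $d$KS has no PTAS that augments only $d-2$ directions.
\end{theorem}
\begin{proof}
We use such a scheme to build an APTAS for 2BP, which does not exist unless P\,=\,NP~\cite{BCKS}. Given rectangles, guess the optimal number $m$ of bins. Turn each rectangle into a box whose two non-augmented sides are those of the rectangle. Give it side $1/m$ in one augmented direction, side 1 in all other directions, and profit equal to the area of the rectangle.

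All boxes fit into the unit cube. So the scheme packs all of them except for rectangles of total area at most $\eps m$. Since $\eps<1$, no two boxes are separated in a direction in which their sides are 1.

In the direction with sides $1/m$, the interval of each packed box contains exactly one multiple of $1/m$. The boxes that share a multiple give a packing of their rectangles into one bin. This uses at most $(1+\eps)m+1$ bins. By Lemma~\ref{lem:slab}(b), the other rectangles need $O(\eps m+1)$ more bins.
\end{proof}

\section{Three-Dimensional Knapsack}\label{sec:3ks}

We now prove Theorem~\ref{thm:3ks}. We describe two algorithms and show that one of them always earns about a third of the optimum. Let $\eps\le1/10$.

\subsection{Classifying Items}

Guess $P$ with $P\le\opt(I)<2P$. The \emph{density} of item $i$ is $p(i)/(P\,v(i))$. Let $\alpha_0\le\min\{\eps/20,2^{-11}\}$ be a power of $1/2$, and let $\alpha_{t+1}:=\alpha_t^3$. Call an item \emph{$t$-medium} if it has a side in $(\alpha_{t+1},\alpha_t]\cup(1-\alpha_t,1-\alpha_{t+1}]$, or its density lies in $(1/\alpha_t,1/\alpha_{t+1}]$.

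An item is $t$-medium for at most four values of $t$. So we can guess $t<\lceil4/\eps\rceil$ such that the $t$-medium items of a fixed optimal packing have profit at most $\eps\opt(I)$. Delete all $t$-medium items from the input, and let $J^*$ be the rest of that packing. Put
\[ \alpha:=\alpha_t,\qquad\sigma:=\alpha^2,\qquad\theta:=\alpha^3 . \]

Every side is now \emph{thin} (at most $\theta$), \emph{middle} (in $(\alpha,1-\alpha]$), or \emph{full} (above $1-\theta$). Every item is \emph{cheap} (density at most $1/\alpha$) or \emph{dense} (density above $1/\theta$). The dense items of $J^*$ have total volume less than $2\theta$. An item with no thin side is \emph{bulky}.

\subsection{Two Algorithms}

For a direction $l$, let $U_l$ consist of the bulky items of $J^*$ and the items of $J^*$ that are thin in direction $l$ and full in both other directions.

\begin{lemma}\label{lem:stack}
For each $l$, we can find a packing of profit at least $(1-\eps)p(U_l)$ in polynomial time.
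\end{lemma}
\begin{proof}
Each non-bulky item of $U_l$ overlaps every other item of $U_l$ in both directions other than $l$. It is therefore separated from all of them in direction $l$. So the bulky items can be packed together, with the other items stacked on top in direction $l$.

Guess the at most $\alpha^{-3}$ bulky items. Find a packing of them with the least extent in direction $l$ by brute force. This is possible because, after pushing the items towards the origin, each coordinate is a sum of sides of these items. Fill the remaining length with a stack of items from the other groups, using the FPTAS for multiple-choice knapsack~\cite{Law}.
\end{proof}

Let $(j,k,l)$ be an ordering of the three directions. A set $J\subseteq J^*$ is \emph{good} for this ordering if it is a disjoint union $J_1\cup J_2$ with the following properties.
\begin{itemize}[noitemsep]
\item All items of $J_2$ are dense and thin in direction $j$.
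\item No dense item of $J_1$ is thin in direction $k$.
\item After the full sides in direction $k$ are rounded up to 1, the set $J_1$ has a packing in the unit cube of the following form. Every item lies in $[0,1-4\sigma)$ in direction $j$, and every item that is not full in direction $k$ lies in $[0,1-\sigma)$ in direction $k$.
\end{itemize}

\begin{lemma}\label{lem:good}
For each ordering, we can find in polynomial time a packing of profit at least $(1-\eps)p(J)-\eps P$ for every good set $J$.
\end{lemma}
\begin{proof}
Delete from the input the items that are full in direction $j$, and the dense items that are thin in direction $k$ but not in direction $j$. No item of $J$ is deleted. Round the full sides in direction $k$ up to 1. Let $C$ be the part of the knapsack that has interval $[0,1-\sigma)$ in direction $j$. Scale $C$ to the unit cube and run $\boxCPack$ with soft directions $j,k$ and parameters $\eps$, $\sigma$, and $\eta:=\theta$.

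We claim that $J$ has a $\sigma$-roomy packing in the scaled $C$. Split $J_2$ into the items that are full in direction $k$ and the rest. Apply Lemma~\ref{lem:slab}(a) to each part, packing the second part within $[0,1-\sigma)$ in direction $k$. The rounding for the first part and the rescaling for the second at most double the volume. So each part needs thickness at most $7^3(4\theta+\theta)\le\sigma$ in direction $j$. Put both parts next to $J_1$. Then all items lie in $[0,1-2\sigma)$ in direction $j$, and $(1-2\sigma)/(1-\sigma)\le1-\sigma$. This proves the claim, so $p(Q\cup R)\ge(1-\eps)p(J)$.

Each item of $R$ is thin in direction $j$ or $k$, and $v(R)\le\theta$. Those that are thin in direction $j$ fit into the slab outside $C$, since $7^3\cdot2\theta\le\sigma$. The others are cheap. We drop them and lose at most $\theta P/\alpha\le\eps P$.
\end{proof}

\subsection{Analysis}

\begin{lemma}\label{lem:third}
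Some set $U_l$, or some good set, has profit at least $p(J^*)/3-\eps P$.
\end{lemma}
\begin{proof}
\textbf{Case 1: some item of $J^*$ has three full sides.}
Every other item of $J^*$ is separated from it in some direction, and so has a thin side. These items have total volume at most $3\theta$. The cheap ones among them have profit at most $3\theta P/\alpha\le\eps P$, and we ignore them.

For $j\in\{1,2\}$, let $G_j$ consist of two kinds of dense items of $J^*$. The first kind are those thin in direction $j$. The second kind are those thin only in direction 3 and middle in direction $j$. Items of the second kind have area above $\alpha^2$ in directions 1 and 2. Their thin sides therefore sum to at most $2\theta/\alpha^2\le1$, and we can stack them in direction 3 in a corner of the cube. Thus $G_j$ is good for $(j,3-j,3)$.

The sets $G_1$, $G_2$, and $U_3$ cover all items that we did not ignore. One of them has the required profit.

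\medskip\noindent\textbf{Case 2: no item of $J^*$ has three full sides.}
We build a random good set. Choose the ordering $(j,k,l)$ uniformly at random. In each direction there are two \emph{wall strips}, $[0,4\sigma)$ and $[1-4\sigma,1)$. Select one of them in direction $j$ and one in direction $k$, uniformly and independently.

First, remove each cheap item that is thin in a direction $r\in\{j,k\}$ and meets a wall strip of direction $r$. These items have volume at most $4(4\sigma+\theta)\le20\sigma$. Their profit is thus at most $20\alpha P\le\eps P$.

Next, put the dense items that are thin in direction $j$ into $J_2$. From the remaining items, delete
\begin{itemize}[noitemsep]
\item the dense items that are thin in direction $k$;
\item the items that are full in direction $j$;
\item the items that are middle in a direction $r\in\{j,k\}$ and meet the selected strip of direction $r$.
\end{itemize}
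Let $J_1$ be what is left.

The items of $J_1$ avoid the selected strip in direction $j$, so we can translate them together into $[0,1-4\sigma)$. In direction $k$, we can do the same for the items that are not full there. Now consider an item of $J_1$ that is full in direction $k$. In the original packing, it overlaps every other item of $J_1$ in that direction, because middle sides exceed $\theta$ and the thin sides avoid both strips. So it is separated from each of them in another direction, and we can extend it to $[0,1)$. Hence $J_1\cup J_2$ is good.

We now bound the probability that an item is kept, disregarding the first removal. Since $8\sigma<\alpha$, a middle side meets at most one wall strip. A dense item is always kept if it is thin in direction $j$. Otherwise, it is never kept if it is thin in direction $k$. In all other cases, given the ordering, the probability is at least a product of two factors. Direction $j$ contributes $1$, $\frac12$, or $0$ for a thin, middle, or full side. Direction $k$ contributes $1$, $\frac12$, or $1$, respectively.

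The table lists the items by their sides, writing t, m, f for thin, middle, full. The three terms in each sum correspond to the three choices of $j$, and each is averaged over the two choices of $k$. The column $U_l$ refers to a uniformly random $l$. All entries are lower bounds.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcc}
\hline
Sides & Random good set & $U_l$ & Mixture\\\hline
t, t, any & $(\frac34+\frac34+0)/3=\frac12$ & 0 & $\frac25$\\
t, m, m (cheap) & $(\frac12+\frac38+\frac38)/3=\frac5{12}$ & 0 & $\frac13$\\
t, m, m (dense) & $(1+\frac18+\frac18)/3=\frac5{12}$ & 0 & $\frac13$\\
t, m, f (cheap) & $(\frac34+\frac12+0)/3=\frac5{12}$ & 0 & $\frac13$\\
t, m, f (dense) & $(1+\frac14+0)/3=\frac5{12}$ & 0 & $\frac13$\\
t, f, f & $(1+0+0)/3=\frac13$ & $\frac13$ & $\frac13$\\
m, m, m & $(\frac14+\frac14+\frac14)/3=\frac14$ & 1 & $\frac25$\\
m, m, f & $(\frac38+\frac38+0)/3=\frac14$ & 1 & $\frac25$\\
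m, f, f & $(\frac12+0+0)/3=\frac16$ & 1 & $\frac13$\\\hline
\end{tabular}
\end{center}

The mixture takes the random good set with probability $4/5$, and a random $U_l$ with probability $1/5$. It keeps every item with probability at least $1/3$. Accounting for the first removal, its expected profit is at least $p(J^*)/3-\eps P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3ks}]
For all guesses of $P$ and $t$, run the algorithms of Lemmas~\ref{lem:stack} and~\ref{lem:good} for all directions and orderings. Return the best packing found. By Lemma~\ref{lem:third}, its profit is at least
\[ (1-\eps)\left(\frac{1-\eps}{3}-\eps\right)\opt(I)-\eps\opt(I)\ge\left(\frac13-3\eps\right)\opt(I). \]
Rescaling $\eps$ gives the ratio $3+\eps$. Both algorithms respect groups, so the result also holds with rotations.
\end{proof}

\appendix
\section{Packing in Layers}\label{sec:layers}

In this appendix, the \emph{thickness} of a $k$-dimensional item is its last side, and its \emph{base} is its projection onto the other directions.

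\begin{proof}[Proof of Lemma~\ref{lem:fill}]
We show by induction on $k$ that every nonempty set $X'\subseteq X$ with $v(X')\le v(C)-2k\mu$ fits into $C$. This suffices. Each item has volume at most $\mu$, so we can take $X'$ to be a maximal such set, or the empty set if there is none.

The case $k=1$ is clear. For $k\ge2$, let $C$ have base volume $A$ and thickness $L$. Note that $A\ge v(C)>2k\mu$. Sort $X'$ by nonincreasing thickness. Cut it into maximal consecutive batches of base volume at most $A-2(k-1)\mu$. By induction, each batch fits into one layer, whose thickness is that of its first item.

Every batch except the last has base volume above $A':=A-(2k-1)\mu$. Its items are at least as thick as the next layer. So the total thickness is at most $\mu+v(X')/A'$. This is at most $L$, since $(L-\mu)A'\ge LA-2k\mu\ge v(X')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slab}]
We prove by induction on $k$ that (a) holds with a packing made of layers of thickness at most $\theta$. Part (b) then follows by taking $\theta=1$ and packing the layers into cubes by Next Fit. For $k=1$, each item is a layer.

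For $k\ge2$, sort the items by nonincreasing thickness. Cut the list into batches, closing a batch as soon as its base volume reaches 1. Each batch has base volume at most 2. By (b) in dimension $k-1$, its bases fit into at most $6\cdot7^{k-1}+1\le7^k$ unit cubes. So the batch fits into at most $7^k$ layers, each as thick as its first item.

For the first batch, this thickness is at most $\theta$. For every later batch, it is at most the volume of the preceding batch. The total thickness is therefore at most $7^k(\theta+v(X))$.
\end{proof}

\end{document}
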